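\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,urlcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tL}{\widetilde L}
\newcommand{\dB}{\dot B}
\newcommand{\hP}{\dot P}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Compressible Navier-Stokes equations]
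{Fixed-time heat-wave estimates and global solutions of the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Guo recently used local smoothing for the wave equation to obtain small global solutions of the compressible Navier-Stokes equations in critical Besov spaces, with low frequencies in $L^q$. We give a short proof of global existence and uniqueness, for the same data and exponents, that needs only the classical fixed-time wave estimate. At low frequency the nonlinearity is handled by one pointwise bound and Young's inequality. This gives every bound in their theorem except one. We show that the remaining bound is equivalent to the local smoothing estimate in $L^q$: it follows from that estimate in a few lines, it implies that estimate, and it is false for $q<2d/(d-1)$.
\end{abstract}

\maketitle

\tableofcontents

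\section{Introduction}

Long waves in a viscous compressible fluid both diffuse and travel as sound. Outside $L^2$ the second effect costs regularity, and deep results of harmonic analysis can recover part of the cost. The aim of this paper is to separate what needs those results from what does not. For the data considered by Chen and Guo \cite{CG}, global well-posedness turns out not to need them.

\subsection{Compressible Navier-Stokes equations}

Let $d\ge2$. The density $\rho$ and the velocity $u$ of a barotropic fluid in $\R^d$ solve
\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)-\cA u+\nabla P(\rho)=0,\\
&(\rho,u)|_{t=0}=(1+a_0,u_0),
\end{aligned}
\right.
\end{equation}
with $\cA=\mu\Delta+(\mu+\lambda)\nabla\Div$ and $P$ smooth on $(0,\infty)$. As in \cite{CG}, we take $\mu>0$ and $2\mu+\lambda=P'(1)=1$. Put $a=\rho-1$, $m=\rho u$ and $z=(a,m)$. The velocity satisfies
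\begin{equation}\label{vel}
\partial_tu-\cA u+\nabla a=g:=-u\cdot\nabla u-\frac{a}{1+a}\cA u-\Big(\frac{P'(1+a)}{1+a}-1\Big)\nabla a,
\end{equation}
and $z$ satisfies
\begin{equation}\label{mom}
\partial_tz+(\Div m,\ \nabla a-\cA m)=\cD F,
\end{equation}
where
\[
F=\big(m\otimes u,\ au,\ P(1+a)-P(1)-a\big),\qquad
\cD F=-(0,\ \Div F_1+\cA F_2+\nabla F_3).
\]
If $\rho$ stays in a compact subset of $(0,\infty)$, then pointwise
\begin{equation}\label{quad}
|F|\les|z|^2 .
\end{equation}

\subsection{Heat-wave semigroup estimates}

Let $G(t)$ be the semigroup that solves \eqref{mom} with $F=0$, and let $D=\sqrt{-\Delta}$. At low frequency the acoustic part of $G(t)$ resembles $e^{t\Delta/2\pm itD}$; see Hoff-Zumbrun \cite{HZ} and Guo-Song-Yang \cite{GSY}. Two estimates for $e^{itD}$ are therefore relevant. The first is the fixed-time estimate of Peral \cite{Pe} and Miyachi \cite{Mi}, which after rescaling reads
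\begin{equation}\label{PM}
\|e^{itD}f\|_{L^r}\les\|(1-t^2\Delta)^{s_r/2}f\|_{L^r},\qquad
s_r=(d-1)\Big(\frac12-\frac1r\Big),
\end{equation}
for $t\in\R$ and $2\le r<\infty$. The second is the local smoothing estimate: for every $\ep>0$,
\begin{equation}\label{LS}
\|e^{itD}f\|_{L^q([1,2]\times\R^d)}\les_\ep\|(1-\Delta)^{(\beta+\ep)/2}f\|_{L^q},\qquad
\beta=\frac{d-1}2-\frac dq .
\end{equation}
Sogge \cite{So} conjectured \eqref{LS} for $\frac{2d}{d-1}\le q<\infty$, that is, for $\beta\ge0$. It follows from the decoupling theorem of Bourgain-Demeter \cite{BD} when $q\ge\frac{2(d+1)}{d-1}$, and Guth-Wang-Zhang \cite{GWZ} settled the case $d=2$. A proof of the whole conjecture is given in the recent preprint \cite{OAI}; see also \cite[Theorem 1.1]{Wa}.

\subsection{Main results and strategy of proof}

The critical space for \eqref{CNS} is $\X_p=\dB^{d/p}_{p,1}\times\dB^{d/p-1}_{p,1}$. Danchin \cite{D14} proved local existence and uniqueness in $\X_p$ for $1<p<2d$, and the problem is ill-posed for $p\ge2d$ \cite{CMZ15,IO}. Global results assume more on the low frequencies. With an $L^2$ assumption they are due to Danchin \cite{D00} for $p=2$, and to Charve-Danchin \cite{CD}, Chen-Miao-Zhang \cite{CMZ10} and Haspot \cite{Ha} for a range of $p\le4$. Guo-Song-Yang \cite{GSY} put the low frequencies of $(a,m)$ in $L^q$ and, using \eqref{PM}, reached all $p<6$ for $d=3$. Chen and Guo \cite{CG} brought in \eqref{LS} to treat, in any dimension, the range
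\begin{equation}\label{range}
2\le q\le p\le 2q,\qquad q<\frac{3d}{d-1},\qquad p<2d .
\end{equation}

We use their data and their norms. Call $\ep\in(0,\frac16]$ \emph{admissible} if
\[
\alpha:=\frac{3d}{2q}-\frac{d+1}2-\ep=\frac d{2q}-1-\beta-\ep>-1 .
\]
By \eqref{range}, every small $\ep>0$ is admissible. Define
\[
E_\delta=\big\{(a_0,u_0)\in\X_p:\ \|(a_0,m_0)^\ell\|_{\dB^\alpha_{q,1}}+\|(a_0,u_0)\|_{\X_p}\le\delta\big\}
\]
and
\begin{align*}
\|(a,m,u)\|_{X^\theta_{q,p}}={}&\|(a,m)^\ell\|_{\tL^\infty\dB^{d/q}_{q,1}\cap\tL^2\dB^{\theta}_{q,1}}
+\|u^\ell\|_{\tL^\infty\dB^{d/q}_{q,1}\cap\tL^2\dB^{d/q}_{q,1}}
+\|a^h\|_{\tL^\infty\dB^{d/p}_{p,1}\cap\tL^1\dB^{d/p}_{p,1}}\\
&+\|u^h\|_{\tL^\infty\dB^{d/p-1}_{p,1}\cap\tL^1\dB^{d/p+1}_{p,1}}
+\|m^h\|_{\tL^\infty\dB^{d/p-1}_{p,1}\cap\tL^2\dB^{d/p}_{p,1}} .
\end{align*}

\begin{theorem}\label{thm}
Let $d\ge2$ and assume \eqref{range}.
\begin{enumerate}
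\item[(i)] For each admissible $\ep$ there are $\delta_0,C>0$ such that, if $\delta\le\delta_0$ and $(a_0,u_0)\in E_\delta$, then \eqref{CNS} has a unique global solution with $(a,m,u)\in X^{d/q}_{q,p}$. It satisfies $(a,u)\in\mathcal C_b([0,\infty);\X_p)$ and $\|(a,m,u)\|_{X^{d/q}_{q,p}}\le C\delta$.
\item[(ii)] If $q\ge\frac{2d}{d-1}$ and \eqref{LS} holds, then $\delta_0$ and $C$ can be chosen so that also
\begin{equation}\label{full}
\|(a,m,u)\|_{X^{d/(2q)}_{q,p}}\le C\delta .
\end{equation}
\item[(iii)] Conversely, if the conclusion of {\rm(ii)} holds for all small $\ep>0$, then $q\ge\frac{2d}{d-1}$ and \eqref{LS} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 1.1 of \cite{CG} asserts existence and uniqueness in $X^{d/(2q)}_{q,p}\subset X^{d/q}_{q,p}$, together with \eqref{full}. Part (i), whose proof does not use \eqref{LS}, gives all of this except the bound for $(a,m)^\ell$ in $\tL^2\dB^{d/(2q)}_{q,1}$. For that bound there are three cases.
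\begin{itemize}
\item If $q\ge\frac{2(d+1)}{d-1}$, it follows from (ii) and \cite{BD}.
\item If $\frac{2d}{d-1}\le q<\frac{2(d+1)}{d-1}$, it follows from (ii), granted the preprint \cite{OAI}.
\item If $q<\frac{2d}{d-1}$, which is always the case for $d=2$, it is false by (iii). Remark \ref{rem:sub} gives a substitute.
\end{itemize}
So we recover the full statement wherever it is true, and by (iii) any proof of the full statement is also a proof of \eqref{LS}. The discrepancy with \cite{CG} arises in Section 4 of that paper. There the exponent $\beta$ is used for every $q$, whereas the estimate quoted from \cite{BD} provides it only in the first case.
\end{remark}

We keep from \cite{GSY,CG} the use of the momentum at low frequency and of Haspot's effective velocity \cite{Ha} at high frequency. The new step is the low-frequency nonlinear estimate. In \cite{CG} the term $F$ is expanded into frequency interactions, each is placed in $L^1_tL^q_x$, and \eqref{LS} is needed to reduce the loss $s_q$. We only observe that, by \eqref{quad}, $F$ is the sum of a function bounded by $C|z^h|^2$ and a function bounded by $C|z^\ell|^2$. The first lies in $L^1_tL^q_x$ and, as $\alpha>-1$, is no worse than the data. The second is a square, so it lies in $L^r_x$ with $r$ as small as $\max(2,q/2)$, where the loss $s_r$ is much smaller. We measure it in a space-time Lebesgue norm, in the spirit of Fabes-Jones-Rivi\`ere \cite{FJR}. An explicit choice of $r$ then closes the estimate with \eqref{PM} alone, under the same condition $q<\frac{3d}{d-1}$.

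\medskip
\noindent{\bf Notations and definitions.}

$\bullet$ Let $\eta$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2^{0.01}$. Set $P_{\le k}=\eta(2^{-k}D)$, $\hP_k=P_{\le k+1}-P_{\le k}$ and $f_k=\hP_kf$. Set $f^\ell=P_{\le j_0-1}f$ and $f^h=f-f^\ell=\sum_{j\ge j_0-1}f_j$. Here $j_0\ge1$ is any fixed integer that is large enough for Proposition \ref{prop:high}.

$\bullet$ We write $\|f\|_r=\|f\|_{L^r(\R^d)}$, $L^bL^r=L^b_tL^r_x$, and
\[
\|f\|_{\dB^s_{r,1}}=\sum_k2^{ks}\|f_k\|_r,\qquad
\|f\|_{\tL^b\dB^s_{r,1}}=\sum_k2^{ks}\|f_k\|_{L^bL^r}\ge\|f\|_{L^b\dB^s_{r,1}} .
\]
We abbreviate $B^s=\dB^{d/p+s}_{p,1}$ and $B=B^0$.

$\bullet$ Bernstein's inequality gives $\dB^{d/q+s}_{q,1}\subset B^s$, $B\subset L^\infty$, $\dB^{d/q-d/r}_{q,1}\subset L^r$ for $r\ge q$, and $\|f^h\|_{2q}\les\|f\|_B$. A Besov norm of $f^\ell$ controls those of higher regularity, and a Besov norm of $f^h$ controls those of lower regularity.

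$\bullet$ We use the following standard estimates for $2\le p<2d$ (see \cite[Chapter 2]{BCD}):
\begin{gather}
\|fh\|_{B^s}\les\|f\|_B\|h\|_{B^s}\quad(s=0,-1),\qquad \|\Phi(f)\|_B\les\|f\|_B,\label{prod}\\
\sum_j2^{jd/p}\|[u\cdot\nabla,\hP_j]f\|_p\les\|\nabla u\|_B\|f\|_B,\qquad
\|e^{t\cA}f_j\|_p\les e^{-c4^jt}\|f_j\|_p.\label{comm}
\end{gather}
Here $\Phi(0)=0$, and $f$ takes values in a fixed compact interval near which $\Phi$ is smooth. The product estimate also holds as $\tL^\infty B\times\tL^bB^s\to\tL^bB^s$.

\section{Estimates for the heat-wave semigroup}

The first lemma is essentially contained in \cite{GSY}. We include the proof.

\begin{lemma}[Fixed-time estimate]\label{lem:fixed}
For $k\le j_0$, $t\ge0$ and $2\le r\le q$,
\begin{equation}\label{fixed}
\|G(t)f_k\|_q\les2^{k(\frac dr-\frac dq-s_r)}e^{-c4^kt}\|f_k\|_r .
\end{equation}
\end{lemma}

\begin{proof}
The symbol of the generator equals $-\mu|\xi|^2$ on $\{0\}\times\xi^\perp$. On the span of $(1,0)$ and $(0,\xi/|\xi|)$ it is $|\xi|\left(\begin{smallmatrix}0&-i\\-i&-|\xi|\end{smallmatrix}\right)$. For $0\le|\xi|\le1$ the matrix in parentheses has the simple eigenvalues $-|\xi|/2\pm i\sqrt{1-|\xi|^2/4}$. Hence, for $0<|\xi|\le1$,
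\begin{equation}\label{symbol}
\widehat G(t,\xi)=\sum_{\iota=0,\pm1}e^{i\iota t|\xi|}e^{-t|\xi|^2\omega_\iota}\Pi_\iota,\qquad
\omega_0=\mu,\quad\omega_{\pm1}=\frac12\pm i\,\frac{1-\sqrt{1-|\xi|^2/4}}{|\xi|},
\end{equation}
where $\omega_\iota$ and the eigenprojections $\Pi_\iota$ are smooth functions of $(|\xi|,\xi/|\xi|)\in[0,1]\times S^{d-1}$. Let $k\le-2$ and $\xi=2^k\zeta$. On $\frac12\le|\zeta|\le4$, every $\zeta$-derivative of $e^{-t|\xi|^2\omega_\iota}\Pi_\iota$ is $O(e^{-c4^kt})$. After a cutoff to this annulus, its kernel therefore has $L^1$ norm $O(e^{-c4^kt})$, and
\begin{equation}\label{reduce}
\|G(t)f_k\|_r\les e^{-c4^kt}\sum_{\iota=0,\pm1}\|e^{i\iota tD}f_k\|_r .
\end{equation}
This also holds for $-2<k\le j_0$. Indeed, all eigenvalues of the generator have negative real part for $\xi\ne0$, so $\widehat G$ and its $\xi$-derivatives decay exponentially on compact annuli.

By \eqref{PM}, the sum in \eqref{reduce} is $\les(1+2^kt)^{s_r}\|f_k\|_r\les2^{-ks_r}(1+4^kt)^{s_r}\|f_k\|_r$. Decreasing $c$ and applying Bernstein's inequality, we get \eqref{fixed}.
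\end{proof}

The next lemma is the observation of \cite{CG}. It is used only for part (ii) of the theorem.

\begin{lemma}\label{lem:LS}
If $\beta\ge0$ and \eqref{LS} holds, then for $k\le j_0$ and $\ep>0$,
\begin{equation}\label{L2}
\|G(t)f_k\|_{L^2L^q}\les2^{-k(1+\beta+\ep)}\|f_k\|_q .
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\Z$ and $\iota=0,\pm1$, H\"older's inequality in time and the rescaled form of \eqref{LS} give
\[
\|e^{i\iota tD}f_k\|_{L^2([2^n,2^{n+1}];L^q)}\les2^{n/2}(1+2^{n+k})^{\beta+\ep}\|f_k\|_q .
\]
With $y_n=2^{n+2k}$, the factor on the right is $\les2^{-k(1+\beta+\ep)}y_n^{1/2}(1+y_n)^{\beta+\ep}$. By \eqref{reduce} it remains to multiply by $e^{-cy_n}$ and sum over $n$.
\end{proof}

\section{A priori estimates}

We start from Danchin's local theorem \cite[Theorem 2 in the arXiv version]{D14}. If $1<p<2d$, $(a_0,u_0)\in\X_p$ and $\inf(1+a_0)>0$, then for some $T>0$ the problem \eqref{CNS} has a unique solution such that
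\begin{equation}\label{class}
(a,u)\in\mathcal C([0,T];\X_p),\qquad\partial_tu,\ \nabla^2u\in L^1(0,T;B^{-1}),\qquad\inf\rho>0 .
\end{equation}
Let $(a_0,u_0)\in E_\delta$ with $\delta$ small, let $T^*$ be the maximal time of existence, and let $T<T^*$. In this section time norms are taken on $[0,T]$. Implicit constants may depend on the upper and lower bounds of $\rho$, but not otherwise on the solution or on $T$. By \eqref{class} and \eqref{prod}, we have $u\in\tL^\infty B^{-1}\cap\tL^2B$, $m\in L^\infty B^{-1}$ and $z\in L^2B$.

Set
\[
\sigma=\alpha+s_q=\frac{d+2}{2q}-1-\ep,\qquad\kappa=\frac dq-1-\sigma=\frac{d-2}{2q}+\ep>0 ,
\]
and note that $\alpha\le\sigma\le\frac d{2q}-\frac12$. We estimate $\cX=\cL+\cH$, where
\begin{gather*}
\cL=\|z^\ell\|_{\tL^\infty\dB^\sigma_{q,1}\cap\tL^3\dB^{\sigma+2/3}_{q,1}\cap\tL^2\dB^{d/q}_{q,1}},\qquad
\cH=\sum_{j\ge j_0-1}2^{jd/p}\big(A_j+[u]_j\big),\\
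A_j=\|a_j\|_{L^\infty L^p}+\|a_j\|_{L^1L^p},\qquad
[u]_j=2^{-j}\|u_j\|_{L^\infty L^p}+2^j\|u_j\|_{L^1L^p}.
\end{gather*}
By interpolation,
\begin{equation}\label{interp}
\|z^\ell\|_{\tL^b\dB^{\sigma+2/b}_{q,1}}\les\cL\qquad(3\le b\le\infty).
\end{equation}

\subsection{Estimates for $(a^\ell,m^\ell)$}

\begin{proposition}\label{prop:low}
We have $\cL<\infty$ and $\cL\les\delta+\cL^2+\|z\|_{L^2B}^2$.
\end{proposition}

We will measure $|z^\ell|^2$ in $L^{b_i}L^{r_i}$, $i=1,2$, with the following exponents.

\begin{lemma}\label{lem:exp}
Let
\[
r_1=\frac{(d+2)q}{2q+d-2},\quad\frac1{b_1}=\frac1{r_1}+\ep,\qquad
r_2=\frac{dq}{q+d-2},\quad\frac1{b_2}=\frac12+\ep .
\]
Then $\max(2,\frac q2)\le r_i\le q$, $\ \frac32\le b_1\le3$, $\ \frac32\le b_2\le2$, and
\begin{equation}\label{exp}
\frac1{b_i}+\frac d{2r_i}=1+\kappa,\qquad s_{r_1}<\kappa,\qquad s_{r_2}<2\kappa .
\end{equation}
\end{lemma}

\begin{proof}
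The identity in \eqref{exp} is immediate. We also have
\[
\frac12-\frac1{r_1}=\frac{d-2}{d+2}\Big(\frac12-\frac1q\Big),\qquad
\frac12-\frac1{r_2}=\frac{d-2}{d}\Big(\frac12-\frac1q\Big),
\]
so $2\le r_1\le r_2\le q$ and $s_{r_2}\le2s_{r_1}$. The condition $q<\frac{3d}{d-1}$ is equivalent to $s_q<\frac{d+2}{2q}$, whence $s_{r_1}=\frac{d-2}{d+2}s_q\le\frac{d-2}{2q}<\kappa$. It is also equivalent to $\frac12-\frac1q<\frac{d+2}{6d}$, whence $r_1<3$. As $\ep\le\frac16$, the bounds on $b_i$ follow. Finally, \eqref{range} allows $q>4$ only if $d=3$, and then $r_1=\frac{5q}{2q+1}>\frac q2$ because $q<\frac92$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Only the blocks with $k\le j_0$ occur in $z^\ell$. By \eqref{mom},
\begin{equation}\label{duh}
z^\ell_k(t)=G(t)z_k^\ell(0)+\int_0^tG(t-\tau)(\cD F)_k^\ell(\tau)\,d\tau,\qquad
\|(\cD F)^\ell_k\|_r\les2^k\|F\|_r .
\end{equation}
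Let $F=F'+F''$ be any splitting. Apply \eqref{fixed} with $r=q$ to the data and to $F'$, and with $r=r_i$ to $F''$. Young's inequality in time gives, for $b_i\le b\le\infty$,
\begin{equation}\label{key}
2^{k(\sigma+\frac2b)}\|z_k^\ell\|_{L^bL^q}\les
2^{k\alpha}\|z_k^\ell(0)\|_q+2^{k(\alpha+1)}\|F'\|_{L^1L^q}+2^{k(\kappa-s_{r_i})}\|F''\|_{L^{b_i}L^{r_i}} .
\end{equation}
Here the last exponent is computed from \eqref{exp}:
\[
\Big(\sigma+\frac2b\Big)+1+\Big(\frac d{r_i}-\frac dq-s_{r_i}\Big)-2\Big(1+\frac1b-\frac1{b_i}\Big)=\kappa-s_{r_i}.
\]
We use \eqref{key} with $i=1$ for $b=3,\infty$. For $b=2$ we take $i=2$ and multiply by $2^{k\kappa}\les1$, so that the weight on the left becomes $2^{kd/q}$. Since $\alpha+1$, $\kappa-s_{r_1}$ and $2\kappa-s_{r_2}$ are positive, we can sum over $k\le j_0$:
\begin{equation}\label{sum}
\cL\les\delta+\|F'\|_{L^1L^q}+\sum_{i=1,2}\|F''\|_{L^{b_i}L^{r_i}} .
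\end{equation}
Now let $F'=F$ where $|z^h|\ge|z^\ell|$, and $F'=0$ elsewhere. By \eqref{quad}, $|F'|\les|z^h|^2$ and $|F''|\les|z^\ell|^2$. Therefore
\[
\|F'\|_{L^1L^q}\les\|z^h\|_{L^2L^{2q}}^2\les\|z\|_{L^2B}^2,\qquad
\|F''\|_{L^{b_i}L^{r_i}}\les\|z^\ell\|_{L^{2b_i}L^{2r_i}}^2\les\cL^2 .
\]
The last step follows from \eqref{interp}, because $2b_i\ge3$, $2r_i\ge q$ and $\sigma+\frac1{b_i}=\frac dq-\frac d{2r_i}$. This proves the inequality.

To see that $\cL<\infty$, it suffices to show that $z^\ell\in L^\infty L^{2q}$. Then $F\in L^1L^q$, and \eqref{sum} applies with $F''=0$. Let $\chi(x)=(1+|x|/R)^{-d}$ with $R\ge1$, so that $\chi(x)\le(1+|x-y|)^d\chi(y)$. By \eqref{mom}, $\partial_tz^\ell$ is a sum of convolutions of $z$ and $F$ with Schwartz functions. Hence, uniformly in $R$,
\[
\|\chi z^\ell(t)\|_{2q}\les\|z^\ell(0)\|_{2q}+\int_0^t(1+\|z\|_\infty)\big(\|\chi z^\ell\|_{2q}+\|z^h\|_{2q}\big)\,d\tau .
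\]
The left side is bounded on $[0,T]$ because $z^\ell$ is. Moreover $z^\ell(0)\in L^{2q}$, as $\alpha\le\frac d{2q}$, and $z\in L^2B$. We apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

\subsection{Estimates for $(a^h,u^h)$}

This step is the effective velocity argument of \cite{Ha} (see also \cite{D15}), carried out on one dyadic block at a time.

\begin{proposition}\label{prop:high}
If $j_0$ is large enough, depending only on $d,p,\mu$, then
\[
\cH\les\delta+\|(a,u)\|_{L^2B}^2+\|a\|_{L^\infty B}\|u^h\|_{L^1B^1}<\infty .
\]
\end{proposition}

\begin{proof}
For $j\ge0$ let $w_j=u_j+\nabla(-\Delta)^{-1}a_j$. Since $\cA\nabla=\nabla\Delta$, \eqref{vel} and the mass equation become
\begin{align*}
\partial_tw_j-\cA w_j&=g_j-\nabla(-\Delta)^{-1}\Div(u+au)_j,\\
\partial_ta_j+u\cdot\nabla a_j+a_j&=-\Div w_j+R_j,\qquad R_j=[u\cdot\nabla,\hP_j]a-(a\Div u)_j .
\end{align*}
Apply the bound for $e^{t\cA}$ in \eqref{comm} to the first equation. Multiply the second by $|a_j|^{p-2}a_j$ and integrate. With $e_j=\|R_j\|_p+\|\Div u\|_\infty\|a_j\|_p$, we obtain
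\begin{align*}
[w]_j&\les2^{-j}\big(\|w_j(0)\|_p+\|g_j\|_{L^1L^p}+\|(au)_j\|_{L^1L^p}\big)+4^{-j}[u]_j,\\
A_j&\les\|a_j(0)\|_p+[w]_j+\|e_j\|_{L^1} .
\end{align*}
Also $[u]_j\les[w]_j+A_j$. These constants depend only on $d,p,\mu$, so the term $4^{-j}[u]_j$ can be absorbed for $j\ge j_0-1$ if $j_0$ is large. Summing with the weights $2^{jd/p}$ and using \eqref{prod} and \eqref{comm}, we get
\[
\cH\les\delta+\int_0^T\big(\|g\|_{B^{-1}}+\|au\|_B+\|a\|_B\|\nabla u\|_B\big)\,dt .
\]
By \eqref{prod} the integrand is
\begin{equation}\label{g}
\les\|(a,u)\|_B^2+\|a\|_B\|\nabla u\|_B\les\|(a,u)\|_B^2+\|a\|_B\|u^h\|_{B^1},
\end{equation}
which is integrable on $[0,T]$ by \eqref{class}.
\end{proof}

\subsection{Estimates for $(u^\ell,m^h)$}

As in \cite{GSY,CG}, these components are recovered from $m=u+au$.

\begin{proposition}\label{prop:rest}
There is $c_0>0$ such that, if $\cX\le c_0$, then $|a|\le\frac12$ and
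\begin{gather}
\|a\|_{\tL^\infty B\cap\tL^2B}+\|(u,m)\|_{\tL^\infty B^{-1}\cap\tL^2B}\les\cX,\label{um}\\
\|(a,m,u)\|_{X^{d/q}_{q,p}}\les\cX.\label{Xnorm}
\end{gather}
\end{proposition}

\begin{proof}
Let $Z=\tL^\infty B^{-1}\cap\tL^2B$. Since $\sigma<\frac dq-1$, the definition of $\cX$ gives
\[
\|a\|_{\tL^\infty B\cap\tL^2B}+\|m^\ell\|_Z+\|u^h\|_Z\les\cX .
\]
In particular $|a|\le\frac12$ if $c_0$ is small. By \eqref{prod}, $\|au\|_Z\les\cX\|u\|_Z$, and $\|u\|_Z<\infty$. The identity $u=m^\ell+u^h-(au)^\ell$ then yields $\|u\|_Z\les\cX$, and \eqref{um} follows.

For \eqref{Xnorm}, only $u^\ell=m^\ell-(au)^\ell$ remains, and it is enough to bound $(au)^\ell$ in $L^2L^q\cap L^\infty L^q$. Write $au=\tilde am$ with $\tilde a=a/(1+a)$, and let $J=j_0+3$. By the frequency supports,
\[
(au)^\ell=\Big(\tilde a\,P_{\le J}m+\sum_{j\ge J}\sum_{|j'-j|\le1}\tilde a_{j'}m_j\Big)^\ell .
\]
Estimate the first product in $L^{2q}\times L^{2q}$. Estimate the others in $L^p\times L^p$, using Bernstein's inequality and $1\le\frac p2\le q$. Since $\frac{2d}p-1>0$, at each time
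\[
\|(au)^\ell\|_q\les N^2,\qquad N=\|z^\ell\|_{2q}+\|a\|_B+\|m^h\|_{B^{-1}} .
\]
Finally $\|N\|_{L^4\cap L^\infty}\les\cX$ by \eqref{um}, \eqref{interp} and $\sigma+\frac12\le\frac d{2q}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}[Proof of {\rm(i)}]
The function $\cX(T)$ is finite for $T<T^*$. It is a sum of continuous nondecreasing functions of $T$, as $z_k^\ell$ is continuous in $L^q$ by \eqref{duh}. Hence it is continuous. We have $\cX(0)\les\delta$, and Propositions \ref{prop:low}, \ref{prop:high} and \ref{prop:rest} give
\[
\cX\les\delta+\cX^2\qquad\text{whenever }\cX\le c_0 .
\]
For small $\delta$ it follows that $\cX(T)\les\delta$ for all $T<T^*$.

Suppose that $T^*<\infty$. By \eqref{vel}, \eqref{g} and $\partial_ta=-\Div m$, we have $\partial_t(a,u)\in L^1(0,T^*;B^{-1})$. So each dyadic block of $(a,u)$ converges in $L^p$ as $t\uparrow T^*$. By \eqref{um} and dominated convergence, $(a,u)$ converges in $\X_p$, and the limit satisfies $|a|\le\frac12$. The local theorem extends the solution beyond $T^*$, a contradiction. Thus $T^*=\infty$, and the stated bounds follow from \eqref{um} and \eqref{Xnorm}.

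Consider now any solution in $X^{d/q}_{q,p}$ with the same data, on a bounded time interval. It has $a\in\tL^\infty B$, $u\in L^2B$ and $\nabla u\in L^1B\subset L^1L^\infty$, so the mass equation keeps $\rho$ away from zero. As above, $\partial_t(a,u)\in L^1B^{-1}$, and hence $(a,u)$ is continuous in $\X_p$. The solution thus belongs to the uniqueness class \eqref{class}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $Y(T)$ be the norm of $z^\ell$ in $\tL^2\dB^{d/(2q)}_{q,1}$ on $[0,T]$. Since $\sigma\le\frac d{2q}$, it is finite and continuous, and $Y(0)=0$. Insert \eqref{L2} in \eqref{duh} and use Minkowski's inequality. As $\frac d{2q}-1-\beta-\ep=\alpha>-1$,
\[
Y\les\delta+\sum_{k\le j_0}2^{k(\alpha+1)}\|F\|_{L^1L^q}\les\delta+\|z\|_{L^2L^{2q}}^2\les\delta+(Y+\delta)^2 .
\]
For small $\delta$ this gives $Y\les\delta$ for all $T$, and \eqref{full} follows.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
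Let $\cS_k$ denote the Schwartz functions with spectrum in $\{2^{k-2}\le|\xi|\le2^{k+3}\}$. Fix a small $\ep$ and let $k\le-4$.

{\bf Step 1. Linearization.} Let $f\in\cS_k$ be real, with either its scalar or its vector component equal to zero. Take $(a_0,u_0)=\nu f$ with $\nu\downarrow0$. Then $z(0)=\nu f$. Since $\alpha<\frac dq-1$, the data lie in $E_\delta$ with $\delta\sim\nu2^{k\alpha}\|f\|_q$. By \eqref{full}, $\|F\|_{L^1L^q}=O(\nu^2)$. By \eqref{duh} and \eqref{fixed}, each dyadic block of $z^\ell/\nu$ therefore converges in $L^2L^q$ to that of $G(t)f$. In the limit, \eqref{full} gives
\begin{equation}\label{nec}
\|G(t)f\|_{L^2L^q}\les2^{-k(1+\beta+\ep)}\|f\|_q .
\end{equation}
By linearity this holds for all $f\in\cS_k$, uniformly in $k$.

{\bf Step 2. Shear flows.} Take $f=(0,v(2^kx))$ with $0\ne v\in\cS_0$ and $\Div v=0$. Then $G(t)f=e^{\mu t\Delta}f$, and the left side of \eqref{nec} equals $c\,2^{-k}\|f\|_q$ with $c>0$ independent of $k$. Letting $k\to-\infty$ we find $\beta+\ep\ge0$. Since $\ep$ is arbitrarily small, $q\ge\frac{2d}{d-1}$.

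{\bf Step 3. Sound waves.} With $\omega_1$ as in \eqref{symbol}, let $\Lambda=iD-D^2\omega_1(D)$. For a scalar $\phi\in\cS_k$ take $f=(\phi,\Lambda D^{-2}\nabla\phi)$. Then $\|f\|_q\les\|\phi\|_q$ and $G(t)f=e^{t\Lambda}f$. For $t\in[4^{-k},2\cdot4^{-k}]$, the operator $e^{tD^2\omega_1(D)}$ is uniformly $L^q$-bounded on $\cS_k$, by the kernel argument in Lemma \ref{lem:fixed}. So \eqref{nec} bounds $e^{itD}\phi$ on this time interval. Rescaling space and time by $4^{-k}$ and putting $j=-k$, we get
\begin{equation}\label{LS2}
\|e^{itD}\phi\|_{L^2([1,2];L^q)}\les2^{j(\beta+\ep)}\|\phi\|_q\qquad(\phi\in\cS_j,\ j\ge4).
\end{equation}

{\bf Step 4. From $L^2_t$ to $L^q_t$.} We combine dilations with H\"ormander's device of distant translates \cite{Ho}. Let $h$ be a Schwartz function and $H(t)=\|e^{itD}h_j\|_q^q$. Choose $\gamma_1,\dots,\gamma_M$ equally spaced in $[\frac12,2]$, and apply \eqref{LS2} to
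\[
\phi(x)=M^{-1/q}\sum_{n=1}^M\gamma_n^{d/q}\,h_j\big(\gamma_n(x-ny)\big),\qquad y\in\R^d .
\]
As $|y|\to\infty$, we have $\|\phi\|_q\to\|h_j\|_q$ and $\|e^{itD}\phi\|_q^q\to M^{-1}\sum_nH(\gamma_nt)$ for each $t$. Let $|y|\to\infty$ and then $M\to\infty$. By Fatou's lemma,
\[
\Big\|\Big(\int_{1/2}^2H(\gamma t)\,d\gamma\Big)^{1/q}\Big\|_{L^2_t([1,2])}\les2^{j(\beta+\ep)}\|h_j\|_q .
\]
For every $t\in[1,2]$ the inner integral is at least $\frac12\int_1^2H$. Hence
\[
\|e^{itD}h_j\|_{L^q([1,2]\times\R^d)}\les2^{j(\beta+\ep)}\|h_j\|_q\qquad(j\ge4).
\]
We sum over $j$ and use \eqref{PM} for $P_{\le4}h$. Since $\ep$ is arbitrarily small, \eqref{LS} follows.
\end{proof}

\begin{remark}\label{rem:sub}
Two substitutes for \eqref{full} hold without \eqref{LS}. In the whole range \eqref{range}, \eqref{interp} gives $\|z^\ell\|_{\tL^4\dB^{d/(2q)}_{q,1}}\les\delta$. If $q\le\frac{3d-2}{d-1}$, and in particular if $q<\frac{2d}{d-1}$, then $s_{r_2}<\kappa$. In that case \eqref{key} with $i=b=2$ can be summed without the factor $2^{k\kappa}$, and the solution has norm $\les\delta$ in $X^\theta_{q,p}$ for $\theta=\sigma+1=\frac{d+2}{2q}-\ep$.
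\end{remark}

\end{document}
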